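\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\NN{{\mathbb N}}
\newcommand\RR{{\mathbb R}}
\newcommand\WW{{\mathcal W}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\eps{\varepsilon}

\begin{document}
\title{Elusive extremal graphs from double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grzesik, Kr\'al' and L.~M.~Lov\'asz disproved the conjecture that every extremal graph theory
problem has a finitely forcible optimum. They found a finite feasible set of subgraph density
constraints such that no finite extension of it has an asymptotically unique solution.
We give a short, elementary and self-contained proof of their theorem.
Our constraints are explicit, and their solutions correspond to double covers of the graph that
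joins each integer $n\ge 2$ to $n+1$ and to $n^2$.
\end{abstract}

\section{Introduction}
\label{sec-intro}

When an extremal problem has many optimal solutions, one of them can often be singled out by
prescribing a few more subgraph densities. For instance, among graphs with edge density $1/4$,
every bipartite graph minimizes the density of triangles. If we also ask that almost no triple of
vertices spans exactly one edge, then asymptotically only one solution survives, namely a complete
bipartite graph with parts of suitable sizes. L.~Lov\'asz conjectured that a solution can always be
isolated in this way.

To state the conjecture, write $d(H,G)$ for the proportion of the $|H|$-element vertex subsets of a
graph $G$ that induce a copy of $H$, where $|H|$ is the number of vertices of $H$.
A sequence of graphs $G_n$ with $|G_n|\to\infty$ is \emph{convergent} if $d(H,G_n)$ has a limit for
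each $H$. It is \emph{finitely forcible} if finitely many of these limits determine all the others
among convergent sequences.

\begin{conjecture}[{Lov\'asz \cite[Conjecture 16.45]{book}}]
\label{conj-main}
Suppose that the conditions $\lim_{n\to\infty}d(H_i,G_n)=d_i$, $i=1,\ldots,\ell$, are satisfied by
some convergent sequence of graphs. Then they are satisfied by a finitely forcible one.
\end{conjecture}

Grzesik, Kr\'al' and L.~M.~Lov\'asz~\cite{elusive} showed that Conjecture~\ref{conj-main} is false.
Their proof, which is the only one that we know of, forces a family of graph limits with fourteen
parts indexed by a subset of $[0,1]^\NN$. It uses the method of decorated constraints~\cite{comp}
and the construction behind the universality theorem of Cooper, Kr\'al' and
Martins~\cite{universal}. The densities are then shown to be analytic in the parameters, and an
infinite sequence of applications of the Implicit Function Theorem produces a subfamily in which
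each density depends on finitely many parameters only.

We give a new proof of the main theorem of~\cite{elusive}, which is Theorem~\ref{thm-main} below.
We keep the plan of forcing a family in which each density depends on finitely many of infinitely
many parameters. In our family, however, this holds for a combinatorial reason, and neither the
universality theorem nor the analytic machinery is needed.

The argument runs as follows. Let $\Gamma$ be the graph on the integers $n\ge 2$ with the edges
$\{n,n+1\}$ and $\{n,n^2\}$. Replace each vertex $n$ with a clique of size proportional to $n^{-2}$
and split the clique into two halves. For each edge of $\Gamma$, join the halves of the two cliques
according to one of the two possible perfect matchings, and for each non-edge, join the two cliques
randomly with density $1/2$. A change of one matching can be detected only by going around a cycle
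of $\Gamma$, and every cycle through $\{n,n^2\}$ has more than $n$ vertices. So, finitely many
densities cannot determine all the matchings. On the other hand, the degree of a vertex in the
$n$-th clique is an affine function of $n^{-2}$, and hence adjacency in $\Gamma$ is expressed by a
polynomial equation in the degrees. This allows finitely many densities to force everything except
for the matchings.

Several ingredients are borrowed. Hiding a twist of a double cover from all small tests is the idea
behind the construction of Cai, F\"urer and Immerman~\cite{cfi}. The description of double covers by
signs and the operation of switching are standard, see~\cite{lifts,signed}. The passage from rooted
to unrooted constraints is due to Lov\'asz and Szegedy~\cite{forcible}. Parts recognized by their
degrees and infinite sequences of cliques appear in the work of Glebov, Kr\'al' and
Volec~\cite{comp}. Rooted identities with coefficients polynomial in the degrees have also been used
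by Zhang~\cite{zhang} to force a real-analytic graphon.

Section~\ref{sec-prelim} fixes the notation. In Section~\ref{sec-setup}, we define our graph limits
and state that they can be forced up to the choice of the matchings. We study the effect of changing
the matchings in Section~\ref{sec-switch} and deduce the main theorem in Section~\ref{sec-main}.
The forcing statement is proven in Section~\ref{sec-family}.

\section{Preliminaries}
\label{sec-prelim}

We write $[k]=\{1,\ldots,k\}$ and $\NN_2=\{2,3,\ldots\}$. All graphs are simple, and all of them
except for $\Gamma$ are finite. Sets and functions are Borel measurable, and $|X|$ is the measure of
$X\subseteq[0,1)$. Variables of integration range over $[0,1)$ unless a domain is indicated.

\subsection{Graph limits}

A \emph{graphon} is a symmetric function $W:[0,1)^2\to[0,1]$. To generate the \emph{$W$-random graph}
on $[k]$, choose independent uniform points $x_1,\ldots,x_k\in[0,1)$ and then include each edge $ij$
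independently with probability $W(x_i,x_j)$. For a $k$-vertex graph $H$, the \emph{density} $d(H,W)$
is the probability that the outcome is isomorphic to $H$. Two graphons are \emph{weakly isomorphic}
if each graph has the same density in both. A graphon $W$ is \emph{finitely forcible} if there is a
finite set of graphs such that any graphon agreeing with $W$ on their densities is weakly isomorphic
to $W$.

The vectors of limit densities of convergent sequences of graphs are exactly the vectors of densities
of graphons~\cite{limits}. This fact serves only to translate Conjecture~\ref{conj-main} to the
language of graphons, and it is not used in the proofs.

\subsection{Rooted expressions}

Throughout the paper,
\[a_n=\frac{1}{n^2}\quad(n\ge 1)\qquad\mbox{and}\qquad c=\Bigl(\sum_{n\ge 2}a_n\Bigr)^{-1}.\]
With a graphon $W$, which will be clear from the context, we associate the functions
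\[U(x,y)=2W(x,y)-1\qquad\mbox{and}\qquad h(x)=\frac1c\int U(x,y)\dd y.\]
Note that $|U|\le 1$.

Let $F$ be a graph with $m\ge 0$ distinguished vertices $1,\ldots,m$, called \emph{roots}.
The \emph{value} of $F$ for $W$ is the function of $x_1,\ldots,x_m$ obtained by integrating
$\prod_{ij\in E(F)}U(x_i,x_j)$ over the variables of the non-root vertices.
An \emph{expression} with $m$ roots is a finite real linear combination of such graphs, and its value
is defined by linearity. Its \emph{size} is the largest number of non-root vertices in its graphs.
Up to the constant $c$, inserting a factor $h(x_i)$ in the integrand amounts to attaching a new leaf
to the vertex $i$. So, expressions may involve polynomials in the numbers $h(x_i)$, and a polynomial
of total degree $d$ increases the size by at most $d$.

The following lemma is a quantitative form of a special case of the results
in~\cite[Section~3.1]{forcible}.

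\begin{lemma}
\label{lm-transfer}
Suppose that each $k$-vertex graph has the same density in graphons $W$ and $W'$, and let $f$ be an
expression with $m$ roots and size at most $s$.
\begin{itemize}
\item If $m=0$ and $s\le k$, then $f$ has the same value for $W$ and $W'$.
\item If $m=1$ and $2s+1\le k$, or $m=2$ and $4s+4\le k$, then the value of $f$ for $W$ is zero almost
everywhere if and only if the value of $f$ for $W'$ is.
\end{itemize}
\end{lemma}

\begin{proof}
For the first statement, it is enough to consider a single graph $F$, and we may assume that
$V(F)=[k]$ by adding isolated vertices. The value of $F$ is the expectation of $(-1)^X$, where $X$ is
the number of edges of $F$ missing in the $W$-random graph on $[k]$. The distribution of this random
graph is invariant under permutations of $[k]$, so it is determined by the densities of $k$-vertex
graphs.

If $m=1$, apply the first statement to $\int f(x)^2\dd x$, which is an expression with no roots and
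size at most $2s+1$. If $m=2$, apply it to
\[\int f(x,y)f(x',y)f(x,y')f(x',y')\dd x\dd x'\dd y\dd y'
  =\int\Bigl(\int f(x,y)f(x',y)\dd y\Bigr)^2\dd x\dd x'.\]
The four copies of $f$ use four different pairs of roots. Hence, no parallel edges arise, and this is
an expression of size at most $4s+4$. If $T$ is the integral operator on $L^2[0,1)$ with kernel $f$,
then the right side is zero if and only if $TT^*=0$. This is equivalent to $T=0$, i.e., to $f=0$ almost
everywhere.
\end{proof}

\section{General setup}
\label{sec-setup}

The graph $\Gamma$ has vertex set $\NN_2$, \emph{short} edges $\{n,n+1\}$ and \emph{long} edges
$\{n,n^2\}$, $n\in\NN_2$. No edge is both short and long. A vector $\sigma\in\{-1,1\}^{\NN_2}$ assigns
a \emph{sign} $s_{uv}$ to each edge $uv$: every short edge has sign $1$, and the long edge $\{n,n^2\}$
has sign $\sigma_n$.

Partition $[0,1)$ into half-open intervals $I_n$, $n\in\NN_2$, with $|I_n|=ca_n$. Let $\eps(x)=1$ on the
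left half of each $I_n$ and $\eps(x)=-1$ on the right half. We define $W_\sigma$ to be the graphon such
that, for $x\in I_u$ and $y\in I_v$,
\[U(x,y)=2W_\sigma(x,y)-1=
\begin{cases}
1 & \mbox{if $u=v$,}\\
s_{uv}\,\eps(x)\eps(y) & \mbox{if $uv$ is an edge of $\Gamma$, and}\\
0 & \mbox{otherwise.}
\end{cases}\]
We write $W_+$ for the graphon with all signs equal to $1$. Since $\eps$ integrates to zero over each
interval $I_v$, every graphon $W_\sigma$ satisfies
\begin{equation}
h(x)=a_n\qquad\mbox{for all }x\in I_n.\label{eq-h}
\end{equation}

The next theorem, whose proof is postponed to Section~\ref{sec-family}, says that finitely many
densities determine this structure up to the signs.

\begin{theorem}
\label{thm-forced}
If a graphon $W$ satisfies $d(H,W)=d(H,W_+)$ for every $97$-vertex graph $H$, then $W$ is weakly
isomorphic to $W_\sigma$ for some $\sigma\in\{-1,1\}^{\NN_2}$.
\end{theorem}

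\section{Switching}
\label{sec-switch}

We show that a single density sees only finitely many signs, while all densities together see all of
them. The first of these facts comes from the scarcity of short cycles in $\Gamma$.

\begin{lemma}
\label{lm-cycles}
The only triangle of $\Gamma$ is $\{2,3,4\}$, and every cycle containing the edge $\{n,n^2\}$ has more
than $n$ vertices.
\end{lemma}

\begin{proof}
The largest vertex of a cycle has two smaller neighbors. So, it is a square $t^2$, and its neighbors on
the cycle are $t$ and $t^2-1$. If $t=2$, the cycle is the triangle $\{2,3,4\}$. Suppose that $t\ge 3$.
An integer $j$ with $(t-1)^2<j<t^2$ is not a square and satisfies $j^2>t^2$, so its only neighbors not
exceeding $t^2$ are $j-1$ and $j+1$. Hence, the cycle passes through all the $2t$ vertices
$t^2,t^2-1,\ldots,(t-1)^2$. In both cases, the cycle has more than $t$ vertices, and $t\ge n$ if the
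cycle contains the vertex $n^2$.
\end{proof}

\begin{lemma}
\label{lm-local}
If $\sigma_n=\sigma'_n$ for all $n<k$, then $d(H,W_\sigma)=d(H,W_{\sigma'})$ for every graph $H$ with
at most $k$ vertices.
\end{lemma}

\begin{proof}
For each of the $|H|$ sampled points, condition on the interval $I_u$ containing it, and let $S$ be
the set of the indices $u$ that occur. It is enough to show that the conditional distribution of the
random graph is the same for $W_\sigma$ and $W_{\sigma'}$. The only signs that affect this distribution
are those of the edges of the induced subgraph $\Gamma[S]$.

Let $e$ be an edge of $\Gamma[S]$ that gets different signs from $\sigma$ and $\sigma'$. Then
$e=\{n,n^2\}$ with $n\ge k\ge|S|$, so $e$ lies on no cycle of $\Gamma[S]$ by Lemma~\ref{lm-cycles}.
Hence, there is a set $S'\subseteq S$ such that $e$ is the only edge between $S'$ and $S\setminus S'$.
Exchange the two halves of $I_u$ for every $u\in S'$. This preserves the uniform distribution on each
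interval, and its only effect on the restriction of the graphon to $\bigl(\bigcup_{u\in S}I_u\bigr)^2$
is to reverse the sign of $e$. So, reversing the sign of $e$ does not change the conditional
distribution. We finish by doing this for each of the finitely many such edges $e$.
\end{proof}

\begin{lemma}
\label{lm-distinct}
If $W_\sigma$ and $W_{\sigma'}$ are weakly isomorphic, then $\sigma=\sigma'$.
\end{lemma}

\begin{proof}
Fix $n\in\NN_2$. For continuous functions $\varphi_n,\ldots,\varphi_{n^2}:[0,1]\to\RR$, consider
\[\int U(x_{n^2},x_n)\prod_{u=n}^{n^2-1}U(x_u,x_{u+1})\prod_{u=n}^{n^2}\varphi_u(h(x_u))
  \dd x_n\cdots\dd x_{n^2}.\]
If the functions $\varphi_u$ are polynomials, this integral is the same for $W_\sigma$ and
$W_{\sigma'}$ by Lemma~\ref{lm-transfer}. By the Weierstrass Approximation Theorem, the same holds for
all continuous functions. Choose $\varphi_u$ to be equal to $1$ at $a_u$ and to $0$ at every $a_v$ with
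$v\ne u$. By~\eqref{eq-h}, this restricts $x_u$ to $I_u$. Each $\eps(x_u)$ then appears twice in the
product, so the integral equals $\sigma_n\prod_{u=n}^{n^2}|I_u|$ for $W_\sigma$ and
$\sigma'_n\prod_{u=n}^{n^2}|I_u|$ for $W_{\sigma'}$. Hence, $\sigma_n=\sigma'_n$.
\end{proof}

\section{Main result}
\label{sec-main}

We can now derive the theorem that refutes Conjecture~\ref{conj-main}.

\begin{theorem}[Grzesik, Kr\'al' and Lov\'asz~\cite{elusive}]
\label{thm-main}
There are a non-empty family $\WW$ of graphons, graphs $H_1,\ldots,H_\ell$ and reals
$d_1,\ldots,d_\ell$ with the following two properties.
\begin{itemize}
\item A graphon $W$ satisfies $d(H_i,W)=d_i$ for all $i\in[\ell]$ if and only if it is weakly
isomorphic to a member of $\WW$.
\item For any graphs $H'_1,\ldots,H'_r$ and reals $d'_1,\ldots,d'_r$, the conditions $d(H'_i,W)=d'_i$,
$i\in[r]$, hold either for no member $W$ of $\WW$, or for infinitely many members, no two of which are
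weakly isomorphic. In particular, no member of $\WW$ is finitely forcible.
\end{itemize}
\end{theorem}

\begin{proof}
Let $H_1,\ldots,H_\ell$ be all $97$-vertex graphs and set $d_i=d(H_i,W_+)$. Let $\WW$ consist of those
graphons $W_\sigma$ that satisfy $d(H_i,W_\sigma)=d_i$ for all $i\in[\ell]$. The family contains $W_+$,
and it has the first property by Theorem~\ref{thm-forced}.

Suppose that $W_\sigma\in\WW$ satisfies $d(H'_i,W_\sigma)=d'_i$ for all $i\in[r]$, and set
$k=\max\{97,|H'_1|,\ldots,|H'_r|\}$. There are continuum many vectors $\sigma'$ with
$\sigma'_n=\sigma_n$ for all $n<k$. By Lemma~\ref{lm-local}, each of the graphons $W_{\sigma'}$ belongs
to $\WW$ and satisfies $d(H'_i,W_{\sigma'})=d'_i$ for all $i\in[r]$. By Lemma~\ref{lm-distinct}, no two
of them are weakly isomorphic.
\end{proof}

\section{Forcing the graphon family}
\label{sec-family}

It remains to prove Theorem~\ref{thm-forced}. We list five properties of $W_+$ that can be transferred
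by Lemma~\ref{lm-transfer}. From them, we recover first the intervals $I_n$ and then their halves.

\subsection{Proof of Theorem~\ref{thm-forced} -- constraints}
\label{sub-constraints}

A direct computation shows that every $n\in\NN_2$ satisfies
\begin{equation}
(1-a_n)^2(a_{n-1}+a_{n+1})=2a_n(1+a_n)\qquad\mbox{and}\qquad(1-a_n)^2a_{n-1}a_{n+1}=a_n^2.
\label{eq-vieta}
\end{equation}
Define the polynomials
\[p(a,b)=(1-a)^2b^2-2a(1+a)b+a^2\qquad\mbox{and}\qquad q(a,b)=(a-b)(a-b^2)(b-a^2),\]
which have total degrees $4$ and $5$. By~\eqref{eq-vieta},
\begin{equation}
p(a_n,b)=(1-a_n)^2(b-a_{n-1})(b-a_{n+1}).\label{eq-p}
\end{equation}
So, for $u,v\in\NN_2$, we have $p(a_u,a_v)=0$ if and only if $uv$ is a short edge. Likewise,
$q(a_u,a_v)=0$ if and only if $u=v$ or $uv$ is a long edge.

For any graphon, set
\[L(x,y)=U(x,y)\,(h(x)-h(y))^2\qquad\mbox{and}\qquad M(x,y)=U(x,y)\,q(h(x),h(y)).\]
For the graphon $W_+$ and $(x,y)\in I_u\times I_v$, the value $L(x,y)$ is non-zero exactly when $uv$ is
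an edge, and $M(x,y)$ is non-zero exactly when $uv$ is a short edge. We use the following three weighted
counts of triangles and $4$-cycles:
\begin{align*}
f(x)&=(h(x)-a_2)(h(x)-a_4)\int L(x,y)L(y,z)L(z,x)\dd y\dd z,\\
g(x)&=\int M(x,y)M(x',y)M(x,z)M(x',z)\,(h(y)-h(z))^2\dd x'\dd y\dd z,\\
Q&=\int L(x,y)L(x',y)L(x,z)L(x',z)\dd x\dd x'\dd y\dd z.
\end{align*}
These are expressions of sizes at most $10$, $25$ and $12$, respectively.

We evaluate $f$ and $g$ for $W_+$. The factors $\eps(\cdot)$ cancel, since each of them appears twice.
By Lemma~\ref{lm-cycles}, the function $f$ is a non-zero constant on $I_3$ and it is zero elsewhere.
Next, let $x\in I_n$ with $n\ge 3$. The integrand of $g(x)$ is non-zero only if one of the points $y$ and
$z$ lies in $I_{n-1}$ and the other in $I_{n+1}$, and then $x'$ has to lie in $I_n$. Hence,
$g(x)=P(a_n,a_{n-1},a_{n+1})>0$, where
\[P(a,b,b')=2c^3\,abb'\,q(a,b)^2\,q(a,b')^2\,(b-b')^2.\]
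The polynomial $P$ is symmetric in $b$ and $b'$, it has degree $11$ in each of them, and it has degree
$17$ in $a$. So, it can be written as a polynomial of total degree at most $11$ in $b+b'$ and $bb'$ whose
coefficients are polynomials of degree at most $17$ in $a$. By~\eqref{eq-vieta}, there is a polynomial
$R$ of degree at most $22+17=39$ such that
\begin{equation}
R(a_n)=(1-a_n)^{22}P(a_n,a_{n-1},a_{n+1})>0\qquad\mbox{for every }n\ge 3.\label{eq-R}
\end{equation}

Now fix a graphon $W$ as in Theorem~\ref{thm-forced}. We claim that it has the following properties,
where the identities hold almost everywhere.
\begin{itemize}
\item[(C1)] $M(x,y)\,p(h(x),h(y))=0$.
\item[(C2)] $\int U(x,y)h(y)^j\dd y-c\,h(x)^{j+1}=0$ for $j=0,\ldots,5$.
\item[(C3)] $(h(x)-a_3)f(x)=0$, and $f$ is non-zero on a set of positive measure.
\item[(C4)] $(h(x)-a_2)\bigl((1-h(x))^{22}g(x)-R(h(x))\bigr)=0$.
\item[(C5)] $Q$ has the same value for $W$ and $W_+$.
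\end{itemize}
Indeed, the discussion above shows that $W_+$ satisfies (C1), (C3) and (C4). It also satisfies (C2): if
$x\in I_n$, then $I_n$ contributes $ca_n^{j+1}$ to the integral and every other interval contributes
zero. The expression in (C1) has two roots and size at most $9$. The expressions in (C2), (C3) and (C4)
have one root and sizes at most $6$, $11$ and $1+22+25=48$, respectively. Since $2\cdot 48+1=97$, the
claim follows from Lemma~\ref{lm-transfer} applied with $k=97$.

\subsection{Proof of Theorem~\ref{thm-forced} -- parts}
\label{sub-parts}

From now on, $U$, $h$, $L$, $M$ and $g$ refer to the graphon $W$. For $n\in\NN_2$, let
$V_n=\{x:h(x)=a_n\}$. These sets are pairwise disjoint.

We first show that each of them has positive measure. For $V_3$, this follows from (C3). Suppose that
$|V_n|>0$ for some $n\ge 3$. By (C1) and~\eqref{eq-p}, almost every $x\in V_n$ satisfies $M(x,y)=0$ for
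almost every $y\notin V_{n-1}\cup V_{n+1}$. If one of the sets $V_{n-1}$ and $V_{n+1}$ were null, the
factor $(h(y)-h(z))^2$ would make $g$ zero almost everywhere on $V_n$. However, $g$ is positive almost
everywhere on $V_n$ by (C4) and~\eqref{eq-R}. So, both $V_{n-1}$ and $V_{n+1}$ have positive measure,
and induction gives $|V_n|>0$ for all $n\in\NN_2$.

We next determine the measures. Fix $u\in\NN_2$, and let $Z$ be the set of real roots of
$p(a_u,b)q(a_u,b)$, which is a polynomial of degree six in $b$. By (C1), almost every $x\in V_u$
satisfies $U(x,y)=0$ for almost every $y$ with $h(y)\notin Z$. In particular,
\begin{equation}
U=0\mbox{ almost everywhere on $V_u\times V_v$ if $u\ne v$ and $uv$ is not an edge of $\Gamma$.}
\label{eq-zero}
\end{equation}
If $v=u$ or $v$ is a neighbor of $u$, then $a_v\in Z$. Choose a polynomial $\varphi$ of degree at most
five that is equal to $1$ at $a_v$ and to $0$ on the rest of $Z$. By (C2), almost every $x\in V_u$
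satisfies
\begin{equation}
\int_{V_v}U(x,y)\dd y=\int U(x,y)\varphi(h(y))\dd y=ca_u\varphi(a_u)=
\begin{cases}
ca_u & \mbox{if $v=u$,}\\
0 & \mbox{if $uv$ is an edge.}
\end{cases}
\label{eq-rows}
\end{equation}
Since $|V_u|>0$ and $U\le 1$, the case $v=u$ gives $|V_u|\ge ca_u$. The numbers $ca_u$, $u\in\NN_2$, sum
to one, so all these inequalities are equalities. Hence, the sets $V_u$ partition $[0,1)$ up to a null
set, and \eqref{eq-rows} yields that
\begin{equation}
|V_u|=|I_u|\quad\mbox{and}\quad U=1\mbox{ almost everywhere on }V_u\times V_u.\label{eq-one}
\end{equation}

\subsection{Proof of Theorem~\ref{thm-forced} -- signs}
\label{sub-signs}

Split the integral $Q$ according to the box $V_u\times V_{u'}\times V_v\times V_w$ that contains
$(x,x',y,z)$. By~\eqref{eq-zero} and the definition of $L$, a box contributes zero unless $uv$, $u'v$,
$uw$ and $u'w$ are edges of $\Gamma$ (we allow $u=u'$ and $v=w$). Each remaining box contributes the
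average of
\[U(x,y)U(x',y)U(x,z)U(x',z)\]
over the box, multiplied by a positive weight. By~\eqref{eq-h} and~\eqref{eq-one}, the weights are the
same as in the corresponding splitting for $W_+$. All the averages are equal to $1$ for $W_+$, and they
are at most $1$ for $W$. So, (C5) implies that they are all equal to $1$ for $W$, too. Taking $u'=u$ and
$w=u+1$, we obtain for every edge $uv$ that
\begin{equation}
U(x,y)U(x',y)U(x,z)U(x',z)=1\label{eq-square}
\end{equation}
for almost every $(x,x',y,z)\in V_u\times V_u\times V_v\times V_{u+1}$. Whenever~\eqref{eq-square} holds,
each of its four factors is $1$ or $-1$.

By Fubini's Theorem, we can fix, for each $u\in\NN_2$, points $x'_u\in V_u$ and $z_u\in V_{u+1}$ such that
\eqref{eq-square} holds with $x'=x'_u$ and $z=z_u$ for every neighbor $v$ of $u$ and almost every
$(x,y)\in V_u\times V_v$. Define $\eta(x)=U(x,z_u)$ for $x\in V_u$, and note that $\eta(x)\in\{-1,1\}$ for
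almost every $x$. If $uv$ is an edge, then~\eqref{eq-square} gives
\[U(x,y)\eta(x)\eta(y)=U(x'_u,y)U(x'_u,z_u)\eta(y)\]
for almost every $(x,y)\in V_u\times V_v$. So, the left side agrees almost everywhere on $V_u\times V_v$
with a function of $y$ alone. Exchanging the roles of $u$ and $v$, we see that it also agrees almost
everywhere with a function of $x$ alone. Hence, it is almost everywhere equal to a constant
$s_{uv}=s_{vu}\in\{-1,1\}$, i.e.,
\begin{equation}
U(x,y)=s_{uv}\,\eta(x)\eta(y)\qquad\mbox{for almost every }(x,y)\in V_u\times V_v.\label{eq-sign}
\end{equation}
Every $v\in\NN_2$ has a neighbor, so \eqref{eq-rows} and~\eqref{eq-sign} imply that $\eta$ integrates to
zero over $V_v$. Thus, $\eta$ takes each of the values $1$ and $-1$ on one half of $V_v$.

Finally, for $n=3,4,\ldots$ in turn, if $s_{n-1,n}=-1$, then replace $\eta$ with $-\eta$ on $V_n$ and
reverse the signs of the edges incident with $n$. This preserves~\eqref{eq-sign}, changes each sign at
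most twice, and makes the sign of every short edge equal to $1$. Let $\sigma_n$ be the resulting sign of
the edge $\{n,n^2\}$.

We have partitioned $[0,1)$, up to a null set, into the sets $V_n\cap\eta^{-1}(t)$, where $n\in\NN_2$ and
$t\in\{-1,1\}$. These sets have the same measures as the sets $I_n\cap\eps^{-1}(t)$. By~\eqref{eq-zero},
\eqref{eq-one} and~\eqref{eq-sign}, on the product of any two of them, $W$ is almost everywhere equal to
the constant value of $W_\sigma$ on the corresponding product. Therefore, $W$-random graphs and
$W_\sigma$-random graphs have the same distribution, and Theorem~\ref{thm-forced} is proven.\qed

\section{Concluding remarks}
\label{sec-concl}

It is pointed out in~\cite{elusive} that a modification of the construction given there makes the entropy
\[\int W(x,y)\log W(x,y)+(1-W(x,y))\log(1-W(x,y))\dd x\dd y\]
equal to the same non-zero number for all $W\in\WW$. Our family has this property as it stands: all the
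graphons $W_\sigma$ are equal to $1/2$ on the same set of positive measure, and they take only the values
$0$ and $1$ elsewhere.

The graphs $H_1,\ldots,H_\ell$ in our proof have $97$ vertices, while the bound obtained in~\cite{elusive}
is $225$. We have not tried to optimize this number. The reals $d_1,\ldots,d_\ell$ are explicit, being
densities in the graphon $W_+$. The concluding section of~\cite{elusive} also outlines how a longer
argument with Turing machines would make the prescribed densities rational. This is not a part of
Theorem~\ref{thm-main}, and we do not claim it for our construction.

\end{document}
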